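# Joint Distribution of the Smallest Eigenvalues of Two Dirac Operators from Random Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the joint hole probability of two chiral random Dirac operators with different imaginary chemical potentials, and hence the joint distribution of their smallest eigenvalues, for any numbers of massive flavors and any topological charge. The result is the product of an elementary exponential, a finite determinant, and a Fredholm determinant that is exponentially close to one at large separation. We prove that it is universal whenever the massless one-matrix statistics are. For large holes in the quenched theory, the exponential alone is asymptotically exact inside an astroid, on which a Tracy–Widom crossover occurs.

---

Random matrix theory describes not only the levels of a complex system but also their motion under an external perturbation [1]. For the QCD Dirac operator in a finite volume $V_4$, the positions of the lowest levels measure the chiral condensate [2]. The observable best suited to this purpose is the smallest eigenvalue. Nishigaki, Damgaard and Wettig [3] found that its hole probability has the universal form

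$$
E(\zeta)=e^{-\zeta^2/4}\,\frac{{\cal Z}(\{\sqrt{\mu^2+\zeta^2}\})}{{\cal Z}(\{\mu\})},
\tag{1}
$$

where ${\cal Z}$ is the finite-volume partition function and $\mu_f$ are the rescaled quark masses. This was later extended to the $k$th eigenvalue [4]. The motion of the same levels under an imaginary chemical potential measures the pion decay constant $F_\pi$ [5]. One then has two Dirac operators on each gauge field, and the natural counterpart of (1) is the joint law of their smallest eigenvalues.

The two-matrix theory for this situation was introduced by Akemann, Damgaard, Osborn and Splittorff [6], who obtained all its correlation functions for Gaussian weights. Akemann and Damgaard [7] expanded the joint hole probability in these functions and evaluated it when one of the two holes is absent. Akemann and Ipsen [8] obtained the $k$th eigenvalue of one operator at any topological charge. They listed the joint distribution of the two first eigenvalues as an open problem, and a proof of universality as another. As far as we know, both have remained open. In the quenched case the joint hole probability is a Fredholm determinant of the $2\times2$ extended Bessel kernel, which is governed by a system of partial differential equations [9] and factorizes at infinite separation [10]. Non-Gaussian potentials have been treated at fixed coupling between the two matrices [11], which is a different regime.

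Equation (1) rests on shifting all squared eigenvalues by the size of the hole. With two operators this seems to fail, because the Bessel function that couples the spectra is not shift invariant. We shall see that after a Laplace transform the two shifts become the two Wiener–Hopf factors of one Toeplitz symbol. In the quenched theory at zero topological charge this gives

$$
E(\zeta_1,\zeta_2)=\exp\Big(-\frac{\zeta_1^2}{4}-\frac{\zeta_2^2}{4}+\frac{\zeta_1^2\zeta_2^2}{16\tau^2}\Big)\det(1-K),
\tag{2}
$$

where $\tau$ measures the separation of the operators and $K$ is an explicit scalar kernel of order $e^{-\tau}$. The general result is Eq. (29) below. We derive it first for the Gaussian weight and then prove that it does not depend on the potential.

Let $W_1$ and $\Psi$ be complex $N\times(N+\nu)$ matrices, where the integer $\nu\ge0$ is the topological charge. Put $W_2=W_1+\delta\Psi$ and $H_j=W_jW_j^\dagger$. The nonzero eigenvalues of the $j$th Dirac operator are $\pm i$ times the square roots of those of $H_j$. We define the partition function

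$$
Z=\int dW_1\,d\Psi\;e^{-N{\rm tr}\,V(H_1)-N{\rm tr}\,\Psi\Psi^\dagger}\prod_{f=1}^{N_1}\det(H_1+m_f^2)\prod_{g=1}^{N_2}\det(H_2+\tilde m_g^2).
\tag{3}
$$

For $N_2=0$ the matrix $H_1$ has the law studied in [3]. For $V(x)=x$ this is the model of [6], up to rescalings of $W_1$ and $W_2$ that tend to one in the limit below.

We assume that $V$ is continuously differentiable on $[0,\infty)$, that $xV'(x)\to\infty$ as $x\to\infty$, and that $V$ belongs to the usual massless one-matrix universality class:

**(U)** Let $\alpha=\nu+N_1+N_2$. There is $c>0$ such that the ordered points of the density $\Delta(\lambda)^2\prod_i\lambda_i^\alpha e^{-NV(\lambda_i)}$, multiplied by $cN^2$, converge in finite-dimensional distributions to the same Bessel process as for $V(x)=x$, $c=1$.

Here $\Delta$ is the Vandermonde determinant. Property (U) is the familiar universality of the Bessel kernel [12], with $c=(\pi\rho(0))^2$ in terms of the macroscopic Dirac density. In exactly the stated form it is proved in [13, Theorem 1] for every polynomial $V$ such that $V(x^2)$ is uniformly convex.

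Let $x_1<\dots<x_N$ and $y_1<\dots<y_N$ be the eigenvalues of $cN^2H_1$ and $cN^2H_2$. We send $N\to\infty$ with the positive numbers

$$
\kappa_f=cN^2m_f^2=\mu_f^2/4,\qquad \tilde\kappa_g=cN^2\tilde m_g^2=\tilde\mu_g^2/4,\qquad \tau=cN\delta^2
$$

held fixed. In QCD, $2\tau$ is $F_\pi^2V_4$ times the squared difference of the two imaginary chemical potentials [6]. For now the masses are distinct within each group. The quantity to be computed is

$$
E_N(r_1,r_2)={\rm Prob}(x_1>r_1,\ y_1>r_2),\qquad r_j=\zeta_j^2/4 .
$$

Before the fermion determinants are inserted, the conditional density of $y$ given $x$ is $\det[w(x_i,y_j)]\,\Delta(y)/\Delta(x)$ [6,14], where

$$
w(x,y)=\frac{y^\nu}{\tau^{\nu+1}}\,e^{-(x+y)/\tau}\,{\cal I}\Big(\frac{xy}{\tau^2}\Big),\qquad
{\cal I}(z)=\sum_{k\ge0}\frac{z^k}{k!\,(k+\nu)!}=z^{-\nu/2}I_\nu(2\sqrt z).
\tag{4}
$$

We begin with $V(x)=x$. The pair $(W_1,\,W_2/\sqrt{1+\delta^2})$ is then exchangeable, and the convergence obtained below is locally uniform in the hole sizes and masses. We may therefore assume $N_1\ge N_2$. By two applications of the Andréief identity, the part $Z(r_1,r_2)$ of (3) with $x_1>r_1$ and $y_1>r_2$ is proportional to $\det[\langle P_i,Q_j\rangle]_{i,j=0}^{N-1}$, where

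$$
\begin{gathered}
\langle P,Q\rangle=\int_{r_1}^\infty\!dx\int_{r_2}^\infty\!dy\;e^{-x/N}P(x)\,w(x,y)\,Q(y),\\
P_i=x^{i+\nu}\prod_f(x+\kappa_f),\qquad Q_j=y^j\prod_g(y+\tilde\kappa_g).
\end{gathered}
\tag{5}
$$

We use the abbreviations

$$
d=N_1+2\nu,\qquad n=N+d,\qquad \omega=1-p/N .
$$

To polynomials $P$ of degree $<n-\nu$ and $Q$ of degree $<N+N_2$ we assign

$$
A(p)=\sum_kP^{(k)}(r_1)\,(-p)^k\omega^{n-\nu-1-k},\qquad B(p)=\sum_kQ^{(k)}(r_2)\,(p+\tau)^k .
\tag{6}
$$

Each of these maps is a bijection of the polynomial space concerned. Their determinants do not depend on $r_1,r_2$, because translation is unitriangular. The relevant Laplace transforms are

$$
\begin{aligned}
\int_{r_1}^\infty e^{x/p-x/N}P(x)\,dx&=-p\,e^{r_1/p-r_1/N}A\,\omega^{\nu-n},\\
\int_{r_2}^\infty e^{-y/(p+\tau)}Q(y)\,dy&=(p+\tau)\,e^{-r_2/(p+\tau)}B,\\
\int_0^\infty w(x,y)\,e^{y/(p+\tau)}dy&=(1+\tau/p)^{\nu+1}e^{x/p}.
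\end{aligned}
$$

All three converge when $z=1/(p+\tau)$ lies on a vertical line slightly to the right of the origin. We apply Parseval's formula to the $y$ integral in (5) along this line. The integrand is $O(|z|^{-2})$ in the right half plane, so the contour can be closed there, around the points $p=0$ and $p=N$. This gives

$$
\langle P,Q\rangle=-e^{-r_1/N}\,T(A,B),\qquad T(A,B)=\oint_{\cal C}a\,b\,A\,B\,\omega^{-n},
\tag{7}
$$

$$
a(p)=e^{r_1/p}(\omega/p)^\nu,\qquad b(p)=e^{-r_2/(p+\tau)}(p+\tau)^\nu .
\tag{8}
$$

Here ${\cal C}$ is the circle $|p-N|=N+\tau/2$. Every $\oint$ is counterclockwise and includes the factor $dp/2\pi i$. The subscripts $0$ and $-\tau$ will denote small loops around these points, and $\Gamma$ a contour around both. The function $a$ is holomorphic and nonzero outside ${\cal C}$, including at infinity, while $b$ is holomorphic and nonzero inside. Thus each hole enters only one of the two Wiener–Hopf factors.

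The flavors and the topology act as linear constraints. Taking residues term by term in (6) gives the inverse maps

$$
P(x)=e^{(x-r_1)/N}\oint_0p^{\nu-1}e^{-x/p}\,aA\,\omega^{-n},\qquad
Q(y)=\oint_{-\tau}(p+\tau)^{-\nu-1}e^{y/(p+\tau)}\,bB .
$$

We introduce

$$
e_f(p)=p^{\nu-1}e^{\kappa_f/p},\qquad \tilde e_g(p)=(p+\tau)^{-\nu-1}e^{-\tilde\kappa_g/(p+\tau)},
\tag{9}
$$

and let both $A$ and $B$ range over all polynomials of degree $<n$. The span of the $P_i$ then corresponds to the common kernel of the $d$ functionals

$$
\oint_0e_f\,aA\,\omega^{-n},\qquad \oint_0p^i\,aA\,\omega^{-n},\qquad \oint_{\cal C}p^i\,aA\,\omega^{-n}\qquad(f\le N_1,\ 0\le i<\nu).
\tag{10}
$$

The last group says that $\deg A<n-\nu$. The other two then say that $P$ vanishes at each $-\kappa_f$, and to order $\nu$ at $0$. Likewise, the span of the $Q_j$ corresponds to the common kernel of the $d$ functionals

$$
\oint_{-\tau}\tilde e_g\,bB,\qquad \oint_{\cal C}p^j\,aB\,\omega^{-n}\qquad(g\le N_2,\ 0\le j<d-N_2).
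\tag{11}
$$

The functionals on ${\cal C}$ are residues at infinity. They are triangular in the leading coefficients of $A$ or $B$, with diagonal entries independent of $r_1,r_2$.

Call the functionals (10) $\Lambda_i$ and the functionals (11) $\tilde\Lambda_j$. Suppose for the moment that $T$ is nondegenerate, and define $B_i$ by $T(\cdot,B_i)=\Lambda_i$. We complete the images of the $P_i$ and $Q_j$ to bases by adding vectors dual to the functionals. Jacobi's identity for complementary minors, used with Toeplitz matrices in a similar way in [15], then gives

$$
Z(r_1,r_2)\simeq e^{-r_1}\,\det T\;\det[\tilde\Lambda_j(B_i)]_{i,j=1}^d .
\tag{12}
$$

The sign $\simeq$ means equality up to a nonzero factor independent of $r_1,r_2$ and a factor $e^{O(r_1+r_2)/N}$. By the remarks after (6) and (11), the volumes of the two bases are factors of this kind. Hence $\det T$ may be computed in any fixed bases. We now evaluate the two determinants in (12) in turn.

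In the bases $A=\omega^{n-1-j}$ and $B=\omega^k$, the form $T$ is $-N$ times the $n\times n$ Toeplitz matrix with symbol $ab$ in the variable $\omega$. For factors $a,b$ with the analyticity just described, the identity of Geronimo and Case and of Borodin and Okounkov [16] states that this Toeplitz determinant equals

$$
[a(\infty)\,b(N)]^n\;\exp\Big(-\oint_{\cal C}\frac{a'}{a}\log b\Big)\;\det\big(1-{\sf P}_+\Phi_N{\sf P}_-\Phi_N^{-1}{\sf P}_+\big).
\tag{13}
$$

Here $\Phi_N=a/(b\,\omega^n)$, and ${\sf P}_+$ and ${\sf P}_-$ project on the nonnegative and negative powers of $\omega$. The first factor is $\simeq e^{-r_2}$. Since $a'/a=-r_1/p^2-\nu/p+\nu/(p-N)$, the exponent in the second factor is

$$
r_1\frac{b'(0)}{b(0)}+\nu\log\frac{b(0)}{b(N)}=\frac{r_1r_2}{\tau^2}+\frac{\nu(r_1-r_2)}{\tau}+\frac{\nu r_2}{N+\tau}+{\rm const}.
\tag{14}
$$

This is the origin of the cross term in (2).

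For the third factor, let $\Pi_0$ and $\Pi_{-\tau}$ take the principal part of a Laurent series at $0$ and at $-\tau$. The only singularity of $1/\Phi_N$ inside ${\cal C}$ is at $0$, and the only singularity of $\Phi_N$ outside is at $-\tau$. The third factor is therefore $\det(1-K)$, where

$$
Ku=\Pi_{-\tau}\big(\Phi\,\Pi_0(u/\Phi)\big),\qquad
K(p,q)=\oint_{z=-\tau}\frac{\Phi(z)}{(p-z)(z-q)\,\Phi(q)},
\tag{15}
$$

and $\Phi$ stands for $\Phi_N$. The function $Ku$ depends only on the values of $u$ on a small circle $\gamma$ around $0$. By $\det(1-XY)=\det(1-YX)$ we may take the determinant on $L^2(\gamma)$. As $N\to\infty$, locally uniformly away from $0$ and $-\tau$,

$$
\Phi_N(p)\longrightarrow\Phi(p)=\frac{1}{p^\nu(p+\tau)^\nu}\exp\Big(p+\frac{r_1}{p}+\frac{r_2}{p+\tau}\Big).
\tag{16}
$$

The same operator determines the polynomials $B_i$. Let $e$ be holomorphic away from $0$, and let $\chi$ be a polynomial of degree $<\nu$. Let $u$ solve

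$$
u=\Pi_0(\Phi_Ne)+\Pi_{-\tau}(\Phi_N\chi)+Ku .
$$

It is holomorphic away from $0$ and $-\tau$ and vanishes at infinity. Put

$$
h=\chi+\Pi_0(u/\Phi_N),\qquad B=\frac{h-u/\Phi_N}{b}=\frac{(\Phi_Nh-u)\,\omega^n}{a}.
\tag{17}
$$

The first form shows that $B$ is regular except possibly at $-\tau$. The second shows that it is regular there too, because $\Pi_{-\tau}u=\Pi_{-\tau}(\Phi_Nh)$. At infinity $B=O(p^{n-1})$, so $B$ is a polynomial of degree $<n$. Moreover,

$$
T(A,B)=\oint_{\cal C}h\,aA\,\omega^{-n}-\oint_{\cal C}u\,bA=\oint_{\cal C}\chi\,aA\,\omega^{-n}-\oint_0e\,aA\,\omega^{-n}.
$$

In the first integral we used $h-\chi=O(1/p)$, and in the second $\Pi_0u=\Pi_0(\Phi_Ne)$. Comparing with (10), we see that the $B_i$ are given, up to sign, by (17) with $u=(1-K)^{-1}v_i$. The $d$ sources are

$$
\{v_i\}:\qquad \Pi_0(\Phi e_f),\qquad \Pi_0(\Phi p^k),\qquad \Pi_{-\tau}(\Phi p^k)\qquad(f\le N_1,\ 0\le k<\nu).
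\tag{18}
$$

Now insert (17) into (11) and expand the contours to large circles. The terms containing $h$ drop out, since $\tilde e_gh=O(p^{-2})$ and $\Phi_Nh=O(p^{-n-1})$. Thus $\tilde\Lambda_j(B)=-\ell_j(u)$, with the $d$ functionals

$$
\{\ell_j(u)\}:\qquad \oint_\Gamma\frac{\tilde e_g\,u}{\Phi},\qquad \oint_\Gamma p^ku\qquad(g\le N_2,\ 0\le k<d-N_2).
\tag{19}
$$

We define

$$
{\cal D}(r_1,r_2)=\det(1-K)\,\det\big[\ell_j\big((1-K)^{-1}v_i\big)\big]_{i,j=1}^d
=\det\begin{pmatrix}1-K&-v\\ \ell K&\ell v\end{pmatrix}.
\tag{20}
$$

The last expression is a Fredholm determinant on $L^2(\gamma)\oplus\mathbb C^d$. It is entire in the hole sizes and masses, whether or not $1-K$ is invertible. From here on ${\cal D}$ is built with the limit $\Phi$ of (16), and ${\cal D}_N$ with $\Phi_N$. We have shown that

$$
Z(r_1,r_2)\simeq\exp\Big(-r_1-r_2+\frac{r_1r_2}{\tau^2}+\frac{\nu(r_1-r_2)}{\tau}\Big)\,{\cal D}_N(r_1,r_2).
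\tag{21}
$$

At $r_1=0$ the function $1/\Phi_N$ is regular at the origin, so $K^2=0$ and $\det(1-K)=1$. By analyticity $T$ is nondegenerate on a dense set of $(r_1,r_2)$, and (21) holds for all $r_1,r_2\ge0$ by continuity. All contours in (20) are independent of $N$, and $K$ is a product of two Hilbert–Schmidt operators whose kernels converge uniformly. Therefore ${\cal D}_N\to{\cal D}$ locally uniformly.

To normalize (21) we must show that ${\cal D}(0,0)\ne0$. At $r_1=r_2=0$ we have $(1-K)^{-1}=1+K$, and $K$ annihilates the last $2\nu$ sources in (18). These sources form a basis of

$$
{\cal R}=\{q(p)\,p^{-\nu}(p+\tau)^{-\nu}:\ \deg q<2\nu\}.
$$

The matrix of their first $2\nu$ moments $\oint_\Gamma p^ku$ reduces to a confluent Vandermonde matrix, and its determinant is $\pm e^{-\nu\tau}\tau^{-\nu^2}$.

For a massive source, comparing principal parts gives $u\equiv p^{-\nu}(p+\tau)^{-\nu}\,\Pi_0(e^pe_f)$ modulo ${\cal R}$. The first $2\nu$ moments of this representative vanish. Its remaining moments are unitriangular combinations of the $s$ derivatives, at $s=1$, of

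$$
\oint_0e^{sp}e_f=\kappa_f^\nu\,{\cal I}(\kappa_fs).
$$

Its entry in column $g$ is the value at $s=1$ of $\oint_\Gamma\tilde e_g\,e^{-sp}\,\Pi_0(e^{sp}e_f)$. This function of $s$ vanishes at $s=0$, and its derivative is

$$
-\oint_0e^{sp}e_f\ \oint_{-\tau}e^{-sp}\tilde e_g=-\kappa_f^\nu\,{\cal I}(\kappa_fs)\,(-s)^\nu e^{\tau s}\,{\cal I}(\tilde\kappa_gs).
$$

Hence

$$
{\cal D}(0,0)=\pm\frac{e^{-\nu\tau}}{\tau^{\nu^2}}\prod_f\kappa_f^\nu\;
\det\Big[\int_0^1s^\nu e^{\tau s}\,{\cal I}(\kappa_fs)\,{\cal I}(\tilde\kappa_gs)\,ds\ \Big|\ \partial_s^k{\cal I}(\kappa_fs)\big|_{s=1}\Big],
\tag{22}
$$

with rows $f\le N_1$ and columns $g\le N_2$ and $0\le k<N_1-N_2$. Up to elementary factors this is the finite-volume partition function of [6].

By Descartes' rule of signs for power series, a nontrivial real combination $\sum_fc_f\,{\cal I}(\kappa_fs)$ has at most $N_1-1$ positive zeros, counted with multiplicity. Indeed, the sequence $\sum_fc_f\kappa_f^k$ changes sign at most $N_1-1$ times. The same reasoning applies to the $\tilde\kappa_g$. By the Andréief identity, the determinant in (22) is the integral over $0<s_1<\dots<s_{N_2}<1$ of

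$$
\prod_is_i^\nu e^{\tau s_i}\;\det[{\cal I}(\tilde\kappa_gs_i)]\;\det\big[{\cal I}(\kappa_fs_i)\,\big|\,\partial_s^k{\cal I}(\kappa_fs)|_{s=1}\big].
\tag{23}
$$

The count of zeros shows that (23) never vanishes on this connected domain. Thus ${\cal D}(0,0)\neq0$, and the Gaussian computation is complete.

We turn to a general potential, with no ordering of $N_1$ and $N_2$. Let $\mathbb E_N$ be the average over the one-matrix density

$$
\Delta(x)^2\prod_ix_i^\nu\,e^{-U(x_i)}\prod_l(x_i+\kappa_l),\qquad U(x)=NV(x/cN^2),
\tag{24}
$$

where the list $\kappa_l$ consists of the $\kappa_f$ and $N_2$ copies of $1$. Then

$$
E_N(r_1,r_2)=\frac{\mathbb E_N[1_{x_1>r_1}\,G_{r_2}(x)]}{\mathbb E_N[G_0(x)]},
\tag{25}
$$

$$
G_r(x)=\prod_i(1+x_i)^{-N_2}\int_{r<y_1<\dots<y_N}\det[w(x_i,y_j)]\,\frac{\Delta(y)}{\Delta(x)}\prod_{j,g}(y_j+\tilde\kappa_g)\,dy .
$$

We encode a spectrum by the sequence $\xi_i=1/(1+x_i)$, padded with zeros, in the space of $\ell^1$ sequences with entries in $[0,1]$. We shall prove three facts: $G_r$ is a continuous function of $\xi$ that does not depend on $N$, it is uniformly integrable, and the law of $\xi$ has a limit that does not depend on $V$.

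For the first fact we follow the idea of Katori and Tanemura [17] and express everything through the entire functions

$$
F(z)=\prod_i\frac{x_i-z}{x_i+1}=\prod_i\big(1-(1+z)\xi_i\big),\qquad \Xi(t)=F(-1-t)=\prod_i(1+t\xi_i).
$$

The integral operator ${\cal W}$ with kernel $w$ acts on polynomials as $\exp\tau(x\partial_x^2+(\nu+1)\partial_x)$. It preserves degrees and leading coefficients. The reflection $x\to-x$ turns it into its inverse, so that

$$
({\cal W}^{-1}P)(y)=\int_0^\infty w(-y,s)\,P(-s)\,ds .
$$

The product $\Delta(\tilde\kappa)\Delta(y)\prod_{j,g}(y_j+\tilde\kappa_g)$ is, up to sign, the Vandermonde determinant of the points $y_j$ and $-\tilde\kappa_g$. We rewrite it in the basis

$$
{\cal W}^{-1}L_1,\ \dots,\ {\cal W}^{-1}L_N,\qquad \varphi_k={\cal W}^{-1}(z^kF)\quad(0\le k<N_2),
$$

where the $L_i$ are the Lagrange polynomials of the nodes $x_i$. This change of basis supplies exactly the factor $\pm\Delta(x)^{-1}\prod_i(1+x_i)^{-N_2}$ in $G_r$.

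Let $X$ send a function $\psi$ to the vector with components $\int_0^rw(x_i,y)\psi(y)dy$. Let $Y$ send a vector $(c_i)$ to $\sum_ic_i{\cal W}^{-1}L_i$, and let ${\sf e}$ denote evaluation at the points $-\tilde\kappa_g$. We integrate over $y$ with the Andréief identity and use $L_j(x_i)=\delta_{ij}$ and $F(x_i)=0$. With $M=YX$, we obtain

$$
|\Delta(\tilde\kappa)|\,G_r=\left|\det\begin{pmatrix}1-XY&-X\varphi\\ {\sf e}Y&{\sf e}\varphi\end{pmatrix}\right|
=\left|\det\begin{pmatrix}1-M&-\varphi\\ {\sf e}M&{\sf e}\varphi\end{pmatrix}\right| .
\tag{26}
$$

The second equality follows by taking Schur complements, and the last determinant acts on $L^2(0,r)\oplus\mathbb C^{N_2}$. Hermite's interpolation formula gives the kernel

$$
M(y,y')=\int_0^\infty ds\;w(-y,s)\int\frac{dz}{2\pi i}\;w(z,y')\,\frac{F(z)-F(-s)}{(z+s)\,F(z)},
\tag{27}
$$

where $z$ runs counterclockwise around the positive axis along the rays $z=-1+te^{\pm i\pi/4}$, $t\ge0$. Equations (26) and (27) depend on $x$ and $N$ only through $F$.

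We have $|F(z)|\le\Xi(|1+z|)$ everywhere. On the rays we also have $|1/F(z)|\le\Xi(t)^C$, because $|1-te^{i\pi/4}|\ge(1+t)^{-C}$ for all $t\ge0$. Here and below $C$ denotes a constant that may change from line to line. Along a convergent sequence in $\ell^1$, the functions $F$ converge locally uniformly and $\log\Xi(t)=o(t)$ uniformly. By (4), the two factors $w$ in (27) are $O(e^{-s/2\tau})$ and $O(e^{-t/2\tau})$ for bounded $y,y'$. Dominated convergence shows that $M$ and $\varphi_k$ converge locally uniformly. Hadamard's inequality then gives convergence of the Fredholm series (26). Thus $G_r$ extends to a continuous function of $\xi$.

We also have the bounds

$$
0\le G_r\le G_0,\qquad 0<\prod_gF(-\tilde\kappa_g)\le G_0\le C\Big(\int_0^\infty e^{-s/2\tau}\,\Xi(s)\,ds\Big)^{N_2}.
\tag{28}
$$

The upper bound on $G_0$ follows from (26) at $r=0$. For the lower bound, the Cauchy–Binet formula writes $\prod_g\det(H_2+\tilde m_g^2)$ as a sum of squared moduli of holomorphic polynomials in $W_2$. The $\Psi$ average of such a polynomial is its value at $W_1$, so the Cauchy–Schwarz inequality gives the claim. The bounds extend to infinite sequences $\xi$ by continuity.

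The other two facts follow from one loop equation. Let $\langle\cdot\rangle$ be the average over (24), now with any bounded number of arbitrary positive masses. For $\phi(x)=x$ or $\phi(x)=x/(x+s)$ with $s>0$, integration by parts gives

$$
\Big\langle\sum_{i,j}\frac{\phi(x_i)-\phi(x_j)}{x_i-x_j}+\sum_i\phi(x_i)\Big(\frac{\nu}{x_i}+\sum_l\frac1{x_i+\kappa_l}\Big)\Big\rangle=\Big\langle\sum_i\phi(x_i)\,U'(x_i)\Big\rangle ,
$$

where the diagonal terms mean $\phi'(x_i)$. The choice $\phi=x$ gives $\langle\sum_ix_iU'(x_i)\rangle\le CN^2$. Our assumptions on $V$ imply $|V'(\lambda)|\le\lambda V'(\lambda)+C$, and hence $\langle\sum_i|U'(x_i)|\rangle\le C$. For the second choice all terms on the left are nonnegative, and we get

$$
\Big\langle\Big(\sum_i\frac1{x_i+s}\Big)^2\Big\rangle\le\frac Cs ,
$$

uniformly in $N$, $s$ and the masses. It follows that

$$
{\rm Prob}(x_1\le s)\le Cs,\qquad \big\langle\#\{i:x_i\le s\}\big\rangle\le C\sqrt s,\qquad \Big\langle\sum_{x_i>s}\xi_i\Big\rangle\le\frac C{\sqrt s}.
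$$

So the laws of $\xi$ are tight in $\ell^1$, and $x_1>0$ almost surely in every subsequential limit.

Next, $\partial_s\log\mathbb E_N[F(-s)^k]$ equals $k\langle\sum_i(x_i+s)^{-1}\rangle$, evaluated with $k$ additional masses equal to $s$. This is at most $C_k/\sqrt s$. Integrating from $s=1$, where $F=1$, gives $\mathbb E_N[\Xi(t)^k]\le e^{C_k\sqrt t}$. By (28) and Hölder's inequality, $\mathbb E_N[G_r^2]$ is bounded in $N$. This is the required uniform integrability.

Finally, let $\mathbb Q$ be a subsequential limit of the law of $\xi$. Reweighting (24) by

$$
R=\prod_l\prod_i\frac{x_i}{x_i+\kappa_l}=\prod_l\frac{F(0)}{F(-\kappa_l)}
$$

produces the massless ensemble in (U). The function $R$ is continuous, bounded by one, and positive $\mathbb Q$-almost surely. Hence $R\,\mathbb Q$, once normalized, is the Bessel law. It follows that $\mathbb Q$ is the Bessel law reweighted by $1/R$, whatever the potential and the subsequence. In particular $x_1$ has no atoms under $\mathbb Q$. The numerator and denominator of (25) therefore converge to limits independent of $V$, and the limit of the denominator is positive by (28).

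The limit of (25) is thus the Gaussian one, given by (21). For every $V$ satisfying our assumptions, all $\nu\ge0$, $N_1\ge N_2\ge0$, $\tau>0$ and $r_j=\zeta_j^2/4\ge0$, we have proved

$$
\boxed{\;E(\zeta_1,\zeta_2)\equiv\lim_{N\to\infty}E_N=\exp\Big(-r_1-r_2+\frac{r_1r_2}{\tau^2}+\frac{\nu(r_1-r_2)}{\tau}\Big)\,\frac{{\cal D}(r_1,r_2)}{{\cal D}(0,0)}\;}
\tag{29}
$$

Here ${\cal D}$ is defined by (9), (15), (16) and (18)–(20), and ${\cal D}(0,0)$ is the partition function (22). For $N_1<N_2$ the two operators exchange roles. The joint density of the two smallest eigenvalues,

$$
P(\zeta_1,\zeta_2)=\frac{\partial^2E}{\partial\zeta_1\,\partial\zeta_2},
$$

is universal as well.

Equal masses within a group are covered by first dividing ${\cal D}$ by $\Delta(\kappa)\Delta(\tilde\kappa)$. This only replaces rows and columns in (20) and (26) by divided differences of entire functions, which still converge. The count of zeros leading to (23) holds for exponential polynomials just as for exponential sums.

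The mass shift of (1) is visible on both sides of (29): $\Phi e_f$ contains $r_1+\kappa_f$, and $\tilde e_g/\Phi$ contains $r_2+\tilde\kappa_g$. For $\nu=N_2=r_2=0$ the function $\Phi$ is regular at $-\tau$, so $K=0$. The entries of the finite determinant are then

$$
\oint_0p^{k-1}e^{p+(r_1+\kappa_f)/p}=(r_1+\kappa_f)^{k/2}\,I_k\big(2\sqrt{r_1+\kappa_f}\big),
$$

and we recover (1).

With two holes the Fredholm factor does not disappear, but it is exponentially small in $\tau$. Fix the masses, keep $r_1,r_2$ bounded, and let $\tau\to\infty$. Measure functions by their maximum on the circles of radius $2$ around $0$ and $-\tau$. Up to powers of $\tau$, the function $\Phi$ has size $1$ on such a circle around $0$ and size $e^{-\tau}$ around $-\tau$. Consequently, again up to powers of $\tau$:

- $K$ and the $\nu$ sources $\Pi_{-\tau}(\Phi p^k)$ are $O(e^{-\tau})$;
- the $N_2$ functionals containing $\tilde e_g$ are $O(e^\tau)$;
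- all other sources and functionals are $O(1)$.

Dropping $K$ in (20) therefore changes ${\cal D}$ by $O(\tau^Ce^{(N_2-\nu-1)\tau})$. On the other hand, (23) has one sign, and its factor multiplying $\prod_ie^{\tau s_i}$ is a nonzero entire function independent of $\tau$. Keeping only the region $1-1/\tau<s_i<1$ gives $|{\cal D}(0,0)|\ge\tau^{-C}e^{(N_2-\nu)\tau}$ for large $\tau$. Hence

$$
E=\exp\Big(-r_1-r_2+\frac{r_1r_2}{\tau^2}+\frac{\nu(r_1-r_2)}{\tau}\Big)\,\frac{\det[\ell_j(v_i)]_{i,j=1}^d}{{\cal D}(0,0)}+O(\tau^Ce^{-\tau}).
\tag{30}
$$

A finite determinant thus sums all power corrections in $1/\tau$.

In the quenched theory with $\nu=0$ we have $d=0$, and (29) reduces to (2). By (15) and the Andréief identity,

$$
\det(1-K)=\sum_{k\ge0}\frac1{k!^2}\oint_{q_1,\dots,q_k=0}\ \oint_{z_1,\dots,z_k=-\tau}\det\Big[\frac1{q_i-z_j}\Big]^2\prod_{i=1}^k\frac{\Phi(z_i)}{\Phi(q_i)} .
\tag{31}
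$$

For bounded $\zeta_1,\zeta_2$, taking unit circles as the loops gives

$$
\det(1-K)=1-\frac{\zeta_1\zeta_2\,I_1(\zeta_1)I_1(\zeta_2)}{4\tau^2}\,e^{-\tau}+O(\tau^{-3}e^{-\tau}).
$$

The exponential in (2) remains accurate for much larger holes, and we can locate exactly where it fails. Write

$$
r_1=\tau^2\sigma^3\theta^3,\qquad r_2=\tau^2\sigma^3(1-\theta)^3,
$$

with $0<\theta<1$ fixed. The curve $\sigma=1$ is the astroid

$$
\zeta_1^{2/3}+\zeta_2^{2/3}=(2\tau)^{2/3}.
$$

After the rescaling $p\to\tau p$, and up to a constant that cancels in (31),

$$
\log\Phi=\tau\big[\sigma^3g(p)+(1-\sigma^3)(p+\theta)\big],\qquad g(p)=\frac{(p+\theta)^3}{p(p+1)} .
$$

As the loop around $0$ we take the arc $p=\theta e^{i\psi}$, $|\psi|\le2\pi/3$, closed by the two chords to $-\theta$. On the arc,

$$
{\rm Re}\,g=\frac{2\theta^2(1+\theta)(1+\cos\psi)^2}{|p+1|^2}>0 .
$$

On the chords, $(p+\theta)^3$ is real and nonpositive, and ${\rm Re}\,p(p+1)<0$. So ${\rm Re}\,g\ge|p+\theta|^3/C$ on the whole loop. The substitution $p\to-1-p$, $\theta\to1-\theta$ reverses the sign of $g$. It supplies a loop around $-1$ on which ${\rm Re}\,g\le-|p+\theta|^3/C$.

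We separate the two loops by cutting off their tips along ${\rm Re}\,p=-\theta\pm\epsilon$. On the cuts $|g|\le C\epsilon^3$. For fixed $\sigma<1$ we then have

$$
|\Phi(z)/\Phi(q)|\le\exp\big(-2\tau[(1-\sigma^3)\epsilon-C\epsilon^3]\big),
$$

which is exponentially small for a small fixed $\epsilon$. By Hadamard's inequality, (31) equals $1+O(e^{-\tau/C})$. Inside the astroid the exponential in (2) therefore has exponentially small relative error.

Near the astroid we set

$$
\epsilon=\Big(\frac{\theta(1-\theta)}{3\tau}\Big)^{1/3},\qquad 1-\sigma^3=\frac{\eta}{\tau\epsilon},\qquad p=-\theta+\epsilon z,
$$

with $\eta$ fixed. Then $\Phi\to\exp(-z^3/3+\eta z)$. In the variable $z$ the loops stay a distance $2$ apart. Both $|\Phi|$ on the left loop and $|1/\Phi|$ on the right loop are at most $Ce^{-|z|^3/C}$. The $k$th term of (31) is thus bounded by $C^kk^k/k!^2$, and we may pass to the limit term by term.

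In the limit we insert $1/(q-z)=\int_0^\infty e^{-s(q-z)}ds$. The left and right contour integrals become ${\rm Ai}(\eta+\cdot)$ and $-{\rm Ai}(\eta+\cdot)$, and the series becomes the Fredholm determinant of the Airy kernel on $(\eta,\infty)$. Therefore

$$
\lim_{\tau\to\infty}\;e^{\,r_1+r_2-r_1r_2/\tau^2}\,E(\zeta_1,\zeta_2)=F_2(\eta),
\tag{32}
$$

where $F_2$ is the Tracy–Widom distribution. The same function governs the Toeplitz determinant of the Gross–Witten model at its critical point [18].

For the other Dyson indices $\beta$ the determinantal structure used above is absent. The Toeplitz representation nevertheless has an exact analogue in the simplest sector. For $\beta\ge1$, take two times of the stationary Laguerre process with invariant density proportional to $|\Delta(x)|^\beta\prod_ie^{-x_i}$. Its transition operator multiplies the generalized Laguerre polynomial $L_\lambda$ of a partition $\lambda$ by $\varrho^{2|\lambda|}$, where $0<\varrho<1$. For $\beta=1$ this describes two real Gaussian matrices with $\nu=1$ and correlation coefficient $\varrho$.

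Let $C_\lambda$ be the Jack polynomials, and put $q=1+\beta(N-1)/2$. We use the known formulas [19,20]

$$
\sum_\lambda L_\lambda(x)\,C_\lambda(z)=\prod_j(1-z_j)^{-q}\;{}_0{\cal F}_0\Big(-x;\frac z{1-z}\Big),\qquad
\frac1{\langle L_\lambda^2\rangle}=\frac{|\lambda|!\,C_\lambda(1^N)}{[q]_\lambda}=\langle|C_\lambda|^2\rangle_{{\rm C}\beta{\rm E}},
$$

together with ${}_0{\cal F}_0(x+s;z)=e^{s\sum_jz_j}\,{}_0{\cal F}_0(x;z)$. Here $[q]_\lambda$ is the generalized Pochhammer symbol, and C$\beta$E is the circular $\beta$ ensemble of $N$ points $u_j$, in which the $C_\lambda$ are orthogonal. Shifting all eigenvalues by $r/N$, as in [3], gives

$$
\sum_\lambda\big\langle L_\lambda\,1_{x_1>r/N}\big\rangle\,C_\lambda(z)=\exp\Big(-\frac rN\sum_j\frac1{1-z_j}\Big).
$$

Parseval's identity, applied once in each of the two orthogonal systems, now yields

$$
{\rm Prob}\Big(x_1>\frac{r_1}N,\ y_1>\frac{r_2}N\Big)=\big\langle e^{-r_1S_N-r_2\overline{S_N}}\big\rangle_{{\rm C}\beta{\rm E}},\qquad S_N=\frac1N\sum_j\frac1{1-\varrho u_j}.
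\tag{33}
$$

Valkó and Virág [21] proved that $e^{-iz/2}\prod_j(e^{iz/N}-u_j)/(1-u_j)$ converges in law, locally uniformly in $z$, to the stochastic zeta function $\zeta_\beta(z)$, whose zeros are real. For $\varrho=e^{-\tau/2N}$ it follows that $S_N$ converges in law to

$$
S=\tfrac12-i\,(\zeta_\beta'/\zeta_\beta)(-i\tau/2).
$$

Since ${\rm Re}\,S_N>0$, the integrand in (33) is bounded by one, and the microscopic joint hole probability is $\langle e^{-r_1S-r_2\bar S}\rangle$. For $\beta\ne2$ this covers only the quenched Gaussian ensemble with no power of $x$ in the weight. We have not obtained the massive formula or its universality in that case.

---

[1] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962); B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993).

[2] E. V. Shuryak and J. J. M. Verbaarschot, Nucl. Phys. **A560**, 306 (1993).

[3] S. M. Nishigaki, P. H. Damgaard and T. Wettig, Phys. Rev. D **58**, 087704 (1998). For Gaussian weights see also P. J. Forrester, Nucl. Phys. **B402**, 709 (1993), and T. Wilke, T. Guhr and T. Wettig, Phys. Rev. D **57**, 6486 (1998).

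[4] P. H. Damgaard and S. M. Nishigaki, Phys. Rev. D **63**, 045012 (2001).

[5] P. H. Damgaard, U. M. Heller, K. Splittorff, B. Svetitsky and D. Toublan, hep-th/0604054.

[6] G. Akemann, P. H. Damgaard, J. C. Osborn and K. Splittorff, Nucl. Phys. **B766**, 34 (2007), hep-th/0609059.

[7] G. Akemann and P. H. Damgaard, arXiv:0803.1171.

[8] G. Akemann and A. C. Ipsen, arXiv:1110.6774, Secs. 3 and 4.

[9] C. A. Tracy and H. Widom, math/0309082; see also P. J. Forrester, T. Nagao and G. Honner, cond-mat/9811142.

[10] G. Akemann, arXiv:0710.2905.

[11] S. Delvaux, D. Geudens and L. Zhang, arXiv:1303.1130.

[12] G. Akemann, P. H. Damgaard, U. Magnea and S. Nishigaki, Nucl. Phys. **B487**, 721 (1997); A. B. J. Kuijlaars and M. Vanlessen, Commun. Math. Phys. **243**, 163 (2003).

[13] B. Rider and P. Waters, arXiv:1610.01637.

[14] W. König and N. O'Connell, Electron. Commun. Probab. **6**, 107 (2001).

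[15] A. Böttcher and H. Widom, Linear Algebra Appl. **419**, 656 (2006).

[16] J. S. Geronimo and K. M. Case, J. Math. Phys. **20**, 299 (1979); A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory **37**, 386 (2000); E. L. Basor and H. Widom, *ibid.* **37**, 397 (2000).

[17] M. Katori and H. Tanemura, J. Stat. Phys. **142**, 592 (2011).

[18] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994); J. Baik, P. Deift and K. Johansson, J. Amer. Math. Soc. **12**, 1119 (1999).

[19] T. H. Baker and P. J. Forrester, Commun. Math. Phys. **188**, 175 (1997).

[20] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Sec. VI.10.

[21] B. Valkó and B. Virág, Geom. Funct. Anal. **32**, 1160 (2022).
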